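\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\KK{\mathbb{K}}
\newcommand*\EE{\mathbb{E}}
\newcommand*\PP{\mathbb{P}}
\newcommand*\VN{\mathcal{L}}
\newcommand*\cM{\mathcal{M}}
\newcommand*\cE{\mathcal{E}}
\newcommand*\cA{\mathcal{A}}
\newcommand*\ind{\mathbf{1}}
\newcommand*\col{\mathrm{col}}
\newcommand*\rad{\mathrm{rad}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\title[Fourier series on amenable groups]{$L^p$-convergence of Fourier series on amenable discrete groups}
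\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L^p(\widehat G)$ be the noncommutative $L^p$-space of the von Neumann algebra of a discrete group $G$. We prove that, if $G$ is finitely generated and either has polynomial growth or is metabelian, then the elements of $G$, listed in a suitable order, form a Schauder basis of $L^p(\widehat G)$ for all $p\in(1,\infty)$. For groups of polynomial growth, Mei and Vargas-Loaiza had obtained the convergence of a subsequence of partial sums, in an order depending on the series. We also show that there is no such basis for some finitely presented amenable groups and some groups of intermediate growth, and we determine the locally finite groups that have one. The bases are obtained by rearranging transfinite enumerations of $G$ by means of a Littlewood--Paley multiplier with operator coefficients.
\end{abstract}

\maketitle

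\section{Introduction}

Let $G$ be a countably infinite discrete group. Let $\VN G$ be the von Neumann algebra generated by the left translation operators $\lambda_g$ on $\ell^2(G)$, and let $\tau$ be its canonical trace. The associated noncommutative $L^p$-space is denoted by $L^p(\widehat G)$; for abelian $G$, this is the Lebesgue space of the compact dual group. Each $x\in L^p(\widehat G)$ has a Fourier series, whose partial sum over a finite set $E\subseteq G$ is
\begin{equation*}
T_Ex=\sum_{g\in E}\hat x(g)\lambda_g,\qquad \hat x(g)=\tau(\lambda_g^*x).
\end{equation*}

For $p=2$ the series converges in any order. We ask whether, for $p\neq2$, it converges in some order that is fixed in advance. Let us call an enumeration $(g_n)_{n\geq1}$ of $G$ a \emph{Fourier basis} if $(\lambda_{g_n})_{n\geq1}$ is a Schauder basis of $L^p(\widehat G)$ for every $p\in(1,\infty)$. This amounts to the uniform boundedness of the operators $T_{\{g_1,\dots,g_n\}}$ on each of these spaces; when they are uniformly completely bounded, we say that the basis is \emph{completely bounded}. The theorem of M.~Riesz on conjugate functions gives a Fourier basis of $\ZZ^d$. Our main result does the same for two classes of solvable groups.

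\begin{thm}\label{thm:main}
Let $G$ be an infinite finitely generated group. Assume that $G$ has a subgroup of finite index which is either
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:tri} isomorphic to a group of upper triangular matrices over a totally real number field, or
\item\label{it:met} metabelian.
\end{enumerate}
Then $G$ has a Fourier basis. In case \ref{it:tri} it has a completely bounded one.
\end{thm}

Case \ref{it:met} includes all the groups $\ZZ^d\rtimes\ZZ$, the wreath product $\ZZ\wr\ZZ$ and the free metabelian groups of finite rank. By Gromov's theorem \cite{Gr}, a group of polynomial growth has a torsion-free nilpotent subgroup of finite index, and such a subgroup can be realised by unitriangular integer matrices \cite[Chapter 5]{Se}. Thus case \ref{it:tri} has the following consequence.

\begin{cor}\label{cor:poly}
Every infinite finitely generated group of polynomial growth has a completely bounded Fourier basis.
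\end{cor}

Here polynomial growth cannot be weakened to amenability, nor to subexponential growth, even if one only asks for convergence along a fixed sequence of finite sets.

\begin{thm}\label{thm:neg}
Assume that $G$ contains a copy of $\ZZ^n\rtimes\Sym(n)$ for every $n$. Let $p\in(1,\infty)\setminus\{2\}$. Then the norms of the operators $T_{E_j}$ on $L^p(\widehat G)$ tend to infinity, for every increasing sequence of finite sets $E_j$ with union $G$. The assumption is satisfied by a finitely presented elementary amenable group, and by a finitely generated group of intermediate growth.
\end{thm}

On a locally finite group, Fourier series always converge along an exhaustion by finite subgroups. The existence of a basis is a stronger requirement, which we can characterise.

\begin{thm}\label{thm:lf}
For a countably infinite locally finite group $G$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
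\item\label{it:lf1} $G$ has a completely bounded Fourier basis.
\item\label{it:lf2} For some $p\in(1,\infty)\setminus\{2\}$, the $\lambda_g$ form a Schauder basis of $L^p(\widehat G)$ in some order.
\item\label{it:lf3} The nonabelian simple quotients of the finite subgroups of $G$ have bounded order.
\end{enumerate}
\end{thm}

The existence of \emph{some} basis of $L^p(\widehat G)$ is not at issue in these results. Junge and Ruan \cite{JR} obtained completely bounded Schauder bases for a class of groups that includes the amenable and the free ones, but their bases need not consist of group elements. Much less is known about the system $(\lambda_g)_{g\in G}$ itself. For direct sums of finite cyclic groups it is a Walsh or Vilenkin system, whose basis property is classical \cite{Pa,Sch,Yo}; there are analogues for the hyperfinite factor \cite{DFPS,HZ} and for quantum tori \cite{OST}. Summation over balls, on the other hand, fails for $p\neq2$ for Euclidean balls in $\ZZ^2$, by the work of Fefferman \cite{Fe}. Bo\.zejko and Fendler \cite{BF} showed that it fails for $|1/p-1/2|>1/6$ for word balls in nonabelian free groups.

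The closest earlier result is due to Mei and Vargas-Loaiza \cite[Theorem 1.4]{MV}. They proved that, if $G$ is hyperbolic or of polynomial growth, $2\leq p<\infty$ and $x\in L^p(\widehat G)$, then a subsequence of the partial sums of $x$ converges in an order \emph{depending on $x$}. They also treat the operator norm, which we do not consider. In Corollary \ref{cor:poly} the order depends neither on $x$ nor on $p$, the whole sequence converges, and $p<2$ is allowed. As far as we know, the existence of a Fourier basis was open already for the discrete Heisenberg group, and no amenable group was known to lack one.

The proof for $\ZZ^d$ rests on the fact that a box is the intersection of $2d$ half-spaces. Many noncommutative analogues of the projection onto a half-space are available \cite{GPX,MR,Ra}, but it is not clear how to cut finite sets out of them. Indeed, Parcet, de la Salle and Tablate \cite[Corollary B2]{PST} proved that, on a simply connected nilpotent Lie group, the smooth domains defining completely bounded $L^p$ multipliers for $p\neq2$ are locally preimages of half-lines under homomorphisms to $\RR$. Such domains provide no cutoff in the direction of the commutator subgroup.

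We therefore start from a \emph{well-order} $\preceq$ on $G$, in place of an enumeration. For the groups in case \ref{it:tri}, a lexicographic order has initial segments built from half-spaces inside single cosets of normal subgroups, and the corresponding projections are R-bounded. These segments are usually infinite. However, on any amenable group, we can enlarge a given finite set to a finite set $E=\{\kappa_1\succ\dots\succ\kappa_n\}$ such that
\begin{equation}\label{eq:intro}
\ind_E=\sum_{j=1}^n\Delta_j\,\ind_{\{g\,:\,g\preceq\kappa_j\}},
\end{equation}
where the $\Delta_j$ are the pieces of a very lacunary Littlewood--Paley decomposition. So $T_E$ is a multiplier with operator coefficients with respect to this decomposition, and it can be estimated by the randomisation argument behind the operator-valued multiplier theorems of \cite{CPSW,We}.

In case \ref{it:met}, conjugation may turn a half-space in infinitely many directions. We then construct the well-order together with $E$, in such a way that the half-spaces attached to different cosets of an abelian normal subgroup produce essentially independent functions. The lower bounds have a different source: a set defining a multiplier of moderate norm almost contains, or almost avoids, each translate of a finite subgroup with no nontrivial representations of small dimension.

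Our enumerations are very far from being ordered by word length, and we do not claim complete boundedness in case \ref{it:met}. We do not decide whether all polycyclic groups, or the nonabelian free groups, have a Fourier basis.

\subsection*{Structure of the paper}
Section \ref{S:prelim} collects the inequalities that we use and applies them to half-spaces, cosets and sets of Vilenkin type. The rearrangement procedure leading to \eqref{eq:intro} is the subject of Section \ref{S:rearr}.

In Section \ref{S:solv} we construct the well-orders, estimate their initial segments and deduce Theorem \ref{thm:main}. Theorems \ref{thm:neg} and \ref{thm:lf} are proved in Section \ref{S:lower}. Three algebraic lemmas are postponed to an appendix, Section \ref{S:app}.

\subsection*{Notation}
The identity of a group is $e$, and $\ind_A$ is the indicator function of a set $A$. For $F\subseteq G$, we let $F^n$ be the set of products of $n$ elements of $F$. An \emph{initial segment} of an ordered set is a subset of the form $\{g:g\preceq\kappa\}$. Sets of cosets are identified with their unions. An \emph{arc} in a cyclic group with a given generator is a set of consecutive powers of the generator.

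The relation $X\lesssim_pY$ means that $X\leq CY$ with $C$ depending only on $p$, and $X\simeq_pY$ means that the reverse inequality holds too; other subscripts are read in the same way.

\section{Preliminaries}\label{S:prelim}

Our reference for noncommutative $L^p$-spaces is \cite{PX2}. Throughout, $\cM$ is a von Neumann algebra with a faithful normal tracial state.

\subsection{Fourier multipliers}

A \emph{polynomial} is a finite sum $x=\sum_g\hat x(g)\otimes\lambda_g$ with $\hat x(g)\in\cM$, and $\supp x$ is the support of $\hat x$. Polynomials are dense in $L^p(\cM\mathbin{\bar\otimes}\VN G)$ for $p<\infty$. For $m:G\to\RR$, let $T_m$ be the operator that multiplies $\hat x$ by $m$, and let $T_A=T_{\ind_A}$. We write $\|T_m\|_{p,\cM}$ for its norm on $L^p(\cM\mathbin{\bar\otimes}\VN G)$, and $\|T_m\|_p$ when $\cM=\CC$.

For all $a,b\in G$ we have $T_{aAb}x=\lambda_aT_A(\lambda_a^*x\lambda_b^*)\lambda_b$, so $T_{aAb}$ and $T_A$ have the same norm. If $H$ is a subgroup, then $T_H$ is the conditional expectation onto $\cM\mathbin{\bar\otimes}\VN H$, hence a contraction. Consequently $\|T_m\|_{p,\cM}\leq\|m\|_{\ell^1(G)}$, and for $A\subseteq H$ the norm of $T_A$ is the same whether it is computed on $H$ or on $G$. Moreover $\|T_m\|_{p,\cM}=\|T_m\|_{p',\cM}$. By interpolation, it is then enough to prove upper bounds for even integers $p$.

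\begin{lm}\label{lm:local}
Assume that there are constants $C_p$ with the following property: each finite subset of $G$ lies in a finite totally ordered set $E\subseteq G$ whose initial segments $I$ satisfy $\|T_I\|_p\leq C_p$ for all even $p$. Then $G$ has a Fourier basis, and so does every group containing $G$ with finite index. If the same bounds hold for $\|T_I\|_{p,\cM}$ and all $\cM$, then the bases are completely bounded.
\end{lm}
\begin{proof}
Choose such sets $E_1\subseteq E_2\subseteq\cdots$ with union $G$. List $E_1$, then $E_2\setminus E_1$ in the order of $E_2$, and so on. With $E_0=\emptyset$, each partial sum operator has the form $T_{E_k}+T_I-T_{E_k}T_I$, where $I$ is an initial segment of $E_{k+1}$. So its norm is at most $2C_p+C_p^2$.

If $G'=t_1G\sqcup\dots\sqcup t_rG$, then the sets $t_1E\sqcup\dots\sqcup t_rE$, ordered one block after another, show that $G'$ satisfies the assumption with constants $rC_p$.
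\end{proof}

\subsection{Martingale and square function inequalities}

Let $2\leq p<\infty$. For a finite sequence $(x_j)$ in $L^p(\cM)$ we set
\begin{equation*}
\|(x_j)\|_{\col}=\Bigl\|\Bigl(\sum_jx_j^*x_j\Bigr)^{1/2}\Bigr\|_p,\qquad
\|(x_j)\|_{\rad}=\Bigl(\EE\Bigl\|\sum_j\varepsilon_jx_j\Bigr\|_p^p\Bigr)^{1/p},
\end{equation*}
where the $\varepsilon_j$ are independent random signs. The noncommutative Khintchine inequality \cite{LP} states that
\begin{equation}\label{eq:Kh}
\|(x_j)\|_{\rad}\simeq_p\|(x_j)\|_{\col}+\|(x_j^*)\|_{\col}.
\end{equation}

Let $\cE_0,\cE_1,\dots$ be the trace-preserving conditional expectations onto a nondecreasing sequence of von Neumann subalgebras. Stein's inequality \cite{PX1} reads
\begin{equation}\label{eq:Stein}
\|(\cE_jx_j)\|_{\col}\lesssim_p\|(x_j)\|_{\col}.
\end{equation}
For a finite martingale $x=\sum_{i\geq0}d_i$ with differences $d_i$, we have
\begin{equation}\label{eq:unc}
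\Bigl\|\sum_ia_id_i\Bigr\|_q\lesssim_q\|x\|_q,\qquad a_i\in[-1,1],\quad 1<q<\infty,
\end{equation}
again by \cite{PX1}, and the Burkholder inequality of Junge and Xu \cite{JX} gives
\begin{multline}\label{eq:Burk}
\|x\|_p\simeq_p\Bigl(\sum_{i\geq0}\|d_i\|_p^p\Bigr)^{1/p}
+\Bigl\|\sum_{i\geq1}\cE_{i-1}(d_i^*d_i)\Bigr\|_{p/2}^{1/2}\\
+\Bigl\|\sum_{i\geq1}\cE_{i-1}(d_id_i^*)\Bigr\|_{p/2}^{1/2}.
\end{multline}
The equivalence \eqref{eq:Burk} also holds for classical martingales with values in $\ell^2$, with $|d_i|_{\ell^2}^2$ in place of $d_i^*d_i$ and $d_id_i^*$; see \cite{Bu,Pi}. Finally, if $G$ is $\RR$ with the discrete topology, then the noncommutative M.~Riesz theorem (see \cite{Ra} or \cite[Theorem 8.4]{PX2}) yields
\begin{equation}\label{eq:Riesz}
\|T_{(-\infty,0]}\|_{p,\cM}\lesssim_p1.
\end{equation}

\subsection{Admissible families}

A family $\cA$ of subsets of $G$ is \emph{column bounded} if for each $p\in[2,\infty)$ there is a constant $C_p$ such that
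\begin{equation*}
\|(T_{A_j}x_j)\|_{\col}\leq C_p\|(x_j)\|_{\col}
\end{equation*}
for all $\cM$, all $A_j\in\cA$ and all polynomials $x_j$. It is \emph{admissible} if both $\cA$ and $\{A^{-1}:A\in\cA\}$ are column bounded. As $(T_Ax)^*=T_{A^{-1}}x^*$, by \eqref{eq:Kh} an admissible family gives an R-bounded set of operators, that is,
\begin{equation}\label{eq:Rbd}
\|(T_{A_j}x_j)\|_{\rad}\lesssim_{p,\cA}\|(x_j)\|_{\rad}.
\end{equation}

Replacing $\cM$ by matrices over $\cM$, we see that a single set $A$ is column bounded as soon as $\sup_{\cM}\|T_A\|_{p,\cM}<\infty$ for each $p$. Column boundedness persists if we add to $\cA$ all the left translates of its members, because $\|(\lambda_{g_j}x_j)\|_{\col}=\|(x_j)\|_{\col}$. Both properties persist if we merge finitely many families, or form Boolean combinations of a bounded number of members.

\begin{lm}\label{lm:int}
Let $H$ be a subgroup of $G$ and $\sigma$ a homomorphism from $H$ to $\RR$ or to a cyclic group. The sets $\sigma^{-1}(I)$, where $I$ is an interval or an arc, form a column bounded family, with constants depending only on $p$.
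\end{lm}
\begin{proof}
When $G=H=\RR$ and $\sigma$ is the identity, this follows from \eqref{eq:Riesz} and the remarks above. In general, after applying $T_H$, we may assume that $G=H$. If $\sigma$ takes values in $\RR$ or $\ZZ$, we reduce to the first case through the trace-preserving embedding $\lambda_h\mapsto\lambda_h\otimes\lambda_{\sigma(h)}$. If it takes values in $\ZZ/m\ZZ$, we use instead the embedding
\begin{equation*}
\lambda_h\mapsto\sum_{\substack{0\leq a,b<m\\ a-b\equiv\sigma(h)}}\lambda_h\otimes e_{ab}\otimes\lambda_{a-b},
\end{equation*}
where the $e_{ab}$ are matrix units, and note that the integers in $(-m,m)$ lying over an arc fill at most three intervals.
\end{proof}

\begin{lm}\label{lm:adm}
The following families are admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:half} The sets $g\sigma^{-1}(I)$, for $g\in G$ and intervals $I$, where $\sigma$ is a fixed real-valued homomorphism on a normal subgroup such that $\sigma(ghg^{-1})=\chi(g)\sigma(h)$ for some $\chi:G\to\RR\setminus\{0\}$.
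\item\label{it:chain} The cosets $gH$, for $g\in G$ and $H\in\mathcal H$, where $\mathcal H$ is a conjugation-invariant family of subgroups, totally ordered by inclusion.
\end{enumerate}
\end{lm}
\begin{proof}
They are column bounded by Lemma \ref{lm:int} and \eqref{eq:Stein}, respectively. They are closed under inversion, since $(g\sigma^{-1}(I))^{-1}=g^{-1}\sigma^{-1}(-\chi(g)I)$ and $(gH)^{-1}=g^{-1}(gHg^{-1})$.
\end{proof}

\subsection{Vilenkin sets}\label{ss:vil}

Let $b\geq1$. A \emph{$b$-series} is a finite or infinite chain $H_0\trianglelefteq H_1\trianglelefteq\cdots$ of subgroups of $G$ in which each quotient $H_i/H_{i-1}$ of order greater than $b$ is cyclic, with a given generator. A \emph{Vilenkin set} for the series is a left translate of a set
\begin{equation}\label{eq:vil}
H_0\cup B_1\cup\dots\cup B_r,
\end{equation}
where $B_i\subseteq H_i\setminus H_{i-1}$ is a union of cosets of $H_{i-1}$, which form a possibly empty arc if $[H_i:H_{i-1}]>b$.

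A $b$-series with union $H$ induces a well-order on $H/H_0$, as follows. Choose for each $i$ a list of representatives of $H_i/H_{i-1}$ beginning with $e$. When $[H_i:H_{i-1}]>b$ and $t$ represents the generator, take the list $e,t,t^2,\dots$ if the quotient is finite and $e,t,t^{-1},t^2,t^{-2},\dots$ otherwise. Each coset of $H_0$ is uniquely written as $\cdots t_3t_2t_1H_0$, with $t_i$ in the $i$th list and $t_i=e$ for large $i$. We compare two cosets at the largest index where they differ.

The initial segments of this order are Vilenkin sets. Indeed, if $\kappa=t_r\cdots t_1$, then the segment ending at $\kappa H_0$ is the translate by $\kappa$ of \eqref{eq:vil}, where $B_i$ consists of the cosets $t_i^{-1}tH_{i-1}$ with $t$ preceding $t_i$ in the $i$th list.

The next lemma adapts the martingale approach to Vilenkin systems of \cite{Pa,Sch,Yo}; compare also \cite{DFPS}.

\begin{lm}\label{lm:vil}
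Fix a $b$-series in $G$, and let $2\leq p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:vil1} $\|T_A\|_{p,\cM}\lesssim_pb$ for all $\cM$ and all Vilenkin sets $A$.
\item\label{it:vil2} If $G$ is abelian and $\cM=\CC$, then $\|(T_{A_j}x_j)\|_{\col}\lesssim_pb\,\|(x_j)\|_{\col}$ for all Vilenkin sets $A_j$.
\end{enumerate}
\end{lm}
\begin{proof}
After translation, the sets have the form \eqref{eq:vil}. Let $\cE_i=T_{H_i}$, and let $d_i$ be the martingale differences of a polynomial $x$. Those of $T_Ax$ are $d_0$ and $d_i'=T_{B_i}d_i$, $1\leq i\leq r$. We have $\|d_i'\|_p\lesssim_pb\|d_i\|_p$, either by Lemma \ref{lm:int} or because $B_i$ consists of at most $b$ cosets. Since $H_{i-1}$ is normal in $H_i$,
\begin{equation*}
\cE_{i-1}\bigl((d_i')^*d_i'\bigr)=\sum_{C\subseteq B_i}(T_Cx)^*(T_Cx)\leq\cE_{i-1}(d_i^*d_i),
\end{equation*}
where $C$ runs over cosets of $H_{i-1}$, and the same holds for the products in the opposite order. Thus \ref{it:vil1} follows from \eqref{eq:Burk}.

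For \ref{it:vil2}, regard $x=(x_j)$ as an $\ell^2$-valued function on the dual group and let the multiplier $T_{A_j}$ act on its $j$th component. The bound for $\|d_i'\|_p$ is still valid, because for fixed $i$ the possible sets $B_i$ form a column bounded family with constant $\lesssim_pb$. The conditional inequality holds in each component. We conclude by the $\ell^2$-valued form of \eqref{eq:Burk}.
\end{proof}

\section{Rearrangement of well-orders}\label{S:rearr}

In this section $G$ is amenable.

\subsection{A lacunary Littlewood--Paley decomposition}

We obtain our cutoff functions by projecting a martingale, in the manner of Stein \cite{St}. The random partitions that define the martingale come from Broder's min-wise sampling \cite{Br}.

\begin{lm}\label{lm:LP}
Let $S\subseteq G$ be finite. There are finite symmetric sets $F_0\subseteq F_1\subseteq\cdots$ containing $S\cup\{e\}$, and functions $\eta_j:G\to[0,1]$, $j\geq1$, such that
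\begin{equation*}
\eta_j=1\ \text{ on }F_{j-1},\qquad \eta_j=0\ \text{ off }F_j,
\end{equation*}
and the following holds. Set $\eta_j=0$ for $j\leq0$ and $\Delta_j=\eta_j-\eta_{j-1}$. Then
\begin{equation}\label{eq:LP}
\Bigl\|\sum_{j=1}^na_jT_{\Delta_j}\Bigr\|_{q,\cM}\lesssim_q1
\end{equation}
for all $n$ and $\cM$, all $a_j\in[-1,1]$ and all $q\in(1,\infty)$.
\end{lm}
\begin{proof}
Let $F_0=S\cup S^{-1}\cup\{e\}$. Given $F_{j-1}$, F\o lner's condition provides a finite nonempty set $\Phi_j$ such that
\begin{equation*}
\sum_{g\in F_{j-1}}(1-\phi_j(g))\leq4^{-j},\qquad\text{where }\phi_j(g)=\frac{|\Phi_j\cap g\Phi_j|}{|\Phi_j\cup g\Phi_j|}.
\end{equation*}
Put $F_j=F_{j-1}\cup\Phi_j\Phi_j^{-1}$. The function $\psi_j=\prod_{i\geq j}\phi_i$ vanishes off $F_j$. Define $\eta_j$ to be $1$ on $F_{j-1}$ and $\psi_j$ elsewhere. Then $\|\eta_j-\psi_j\|_{\ell^1}\leq\sum_{i\geq j}4^{-i}$, which is summable in $j$. Hence it is enough to prove \eqref{eq:LP} with $\psi_j$ in place of $\eta_j$.

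Let $\omega=(\omega(i,z))_{i\geq1,\,z\in G}$ be independent uniform variables in $[0,1]$. The group acts on the underlying product space $\Omega$ by $(g\omega)(i,z)=\omega(i,g^{-1}z)$. For $g,h\in G$, write $g\sim_jh$ if, for every $i\geq j$, the minima of $\omega(i,\cdot)$ over $g\Phi_i$ and over $h\Phi_i$ are attained at the same point. This random equivalence relation is equivariant, and becomes coarser as $j$ grows. The indicator $\chi_{j,g}$ of the event $e\sim_jg$ has mean $\psi_j(g)$.

In the crossed product $L^\infty(\Omega)\rtimes G$ we have
\begin{equation*}
(\chi_{j,g}\lambda_g)(\chi_{j,h}\lambda_h)=\ind_{\{e\sim_jg\sim_jgh\}}\lambda_{gh},\qquad(\chi_{j,g}\lambda_g)^*=\chi_{j,g^{-1}}\lambda_{g^{-1}}.
\end{equation*}
So the elements $f\chi_{j,g}\lambda_g$, with $f\in L^\infty(\Omega)$ and $g\in G$, span a unital $*$-subalgebra, which increases with $j$. The conditional expectation onto its weak closure is the orthogonal projection $\cE_j(f\lambda_g)=f\chi_{j,g}\lambda_g$. If $\cE$ denotes the conditional expectation onto $\VN G$, which integrates over $\Omega$, then $\cE\cE_jx=T_{\psi_j}x$ for $x\in\VN G$. The required bound now follows from \eqref{eq:unc}, after tensoring with $\cM$.
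\end{proof}

\subsection{From initial segments to finite sets}\label{ss:alg}

Keep the notation of Lemma \ref{lm:LP}, and let $\preceq$ be a well-order on $G$. Define
\begin{equation}\label{eq:kappa}
\kappa_1=\max F_0,\qquad\kappa_{j+1}=\max\{g\in F_j:g\prec\kappa_j\},
\end{equation}
for as long as the last set is nonempty. The sequence is strictly decreasing, so it ends with some $\kappa_n$. We set
\begin{equation}\label{eq:EA}
E=\{\kappa_1,\dots,\kappa_n\},\qquad A_j=\{g\in G:g\preceq\kappa_j\}.
\end{equation}

\begin{prop}\label{prop:rearr}
The set $E$ contains $S$. Moreover, let $2\leq p<\infty$ and $\cM$ be given, and assume that
\begin{equation}\label{eq:hyp}
\|(T_{A_j}x_j)_{j=1}^n\|_{\rad}\leq C\,\|(x_j)_{j=1}^n\|_{\rad}\qquad\text{whenever }\supp x_j\subseteq F_{j+1}.
\end{equation}
Then $\|T_I\|_{p,\cM}\lesssim_pC$ for every initial segment $I$ of $E$.
\end{prop}
\begin{proof}
Let $A_{n+1}=\emptyset$. By \eqref{eq:kappa}, the only point of $F_j$ in $A_j\setminus A_{j+1}$ is $\kappa_j$. These differences cover $A_1\supseteq F_0$, whence $F_0\subseteq E$. Furthermore $\kappa_j\in F_{j-1}$, and therefore
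\begin{equation*}
\eta_j(\ind_{A_j}-\ind_{A_{j+1}})=\ind_{\{\kappa_j\}}.
\end{equation*}
If $I=\{\kappa_k,\dots,\kappa_n\}$, then summation by parts gives
\begin{equation}\label{eq:id}
\ind_I=\eta_{k-1}\ind_{A_k}+\sum_{j=k}^n\Delta_j\ind_{A_j}.
\end{equation}

The first term defines a multiplier of norm $\lesssim_pC$, by \eqref{eq:LP} and by \eqref{eq:hyp} with a single nonzero $x_j$. For the sum, let $\tilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}=\eta_{j+1}-\eta_{j-2}$. This function is supported in $F_{j+1}$ and equals $1$ on the support of $\Delta_j$. Hence, for polynomials $x$ and $y$,
\begin{equation*}
\Bigl\langle\sum_{j=k}^nT_{\Delta_j}T_{A_j}x,\,y\Bigr\rangle
=\EE\Bigl\langle\sum_{j=k}^n\varepsilon_jT_{A_j}T_{\tilde\Delta_j}x,\,\sum_{j=k}^n\varepsilon_jT_{\Delta_j}y\Bigr\rangle,
\end{equation*}
where the brackets denote the $L^2$ inner product. By H\"older's inequality, \eqref{eq:hyp}, and \eqref{eq:LP} for $q=p$ and $q=p'$, the right-hand side is $\lesssim_pC\|x\|_p\|y\|_{p'}$ in absolute value.
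\end{proof}

Together with \eqref{eq:Rbd}, this gives the following criterion.

\begin{cor}\label{cor:crit}
If an amenable group has a well-order whose initial segments form an admissible family, then it satisfies the assumption of Lemma \ref{lm:local}, uniformly in $\cM$.
\end{cor}

\section{Well-orders on solvable groups}\label{S:solv}

We now produce well-orders to which the results of Section \ref{S:rearr} apply.

\subsection{Triangular groups}

Let $\KK$ be a totally real number field with ring of integers $\mathcal O$. Let $m$ be a positive integer and $R=\mathcal O[1/m]$.

\begin{prop}\label{prop:tri}
Let $G=N_0\supseteq N_1\supseteq\dots\supseteq N_r$ be normal subgroups of $G$. Assume that, for $i=1,\dots,r$, there is a homomorphism $\xi_i:N_{i-1}\to(R,+)$ with kernel $N_i$ such that
\begin{equation}\label{eq:xi}
\xi_i(gug^{-1})=\chi_i(g)\xi_i(u),\qquad g\in G,\ u\in N_{i-1},
\end{equation}
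for some $\chi_i:G\to\KK\setminus\{0\}$. Then $G/N_r$ has a well-order whose initial segments, with or without their last coset, form an admissible family of subsets of $G$.
\end{prop}
\begin{proof}
For $x\in R$, let $h(x)=\max_v|x|_v$, where $v$ runs over the real places of $\KK$ and the finite places dividing $m$. The set $\{x\in R:h(x)\leq t\}$ is finite for each $t$, since multiplication by a power of $m$ maps it to a set of algebraic integers with bounded conjugates. Fix an embedding $\sigma_1:\KK\to\RR$, and order $R$ by comparing the pairs $(h(x),\sigma_1(x))$ lexicographically. This is a well-order $\prec$, and
\begin{equation}\label{eq:segR}
\{x:x\prec y\}=\{h(x)<h(y)\}\cup\bigl(\{h(x)\leq h(y)\}\cap\{\sigma_1(x)<\sigma_1(y)\}\bigr).
\end{equation}

Choose a representative in each coset of $N_{i-1}$, let $s_i(g)$ be the one in $gN_{i-1}$, and set $c_i(g)=\xi_i(s_i(g)^{-1}g)$. The tuple $(c_1(g),\dots,c_i(g))$ determines $gN_i$ and is determined by it. So the lexicographic order of $R^r$ induces a well-order on $G/N_r$. The cosets strictly preceding $\kappa N_r$ fill the set
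\begin{equation*}
\bigcup_{i=1}^rs_i(\kappa)\{u\in N_{i-1}:\xi_i(u)\prec c_i(\kappa)\}.
\end{equation*}

By \eqref{eq:segR}, this is a Boolean combination of a bounded number of left translates of sets of two kinds. Those of the first kind are preimages of intervals under $\sigma\circ\xi_i$, where $\sigma$ is a real embedding of $\KK$. The nonempty ones of the second kind are the subgroups of $N_{i-1}$ defined by $|\xi_i(u)|_v\leq t$ or $|\xi_i(u)|_v<t$, where $v$ divides $m$. For fixed $i$ and $v$, these subgroups form a chain, which is invariant under conjugation by \eqref{eq:xi}. Lemma \ref{lm:adm} thus applies to both kinds, and also to the cosets of $N_r$.
\end{proof}

\subsection{Metabelian groups}

Here the well-order depends on the sets $F_j$, and the restriction on the supports in \eqref{eq:hyp} comes into play.

\begin{prop}\label{prop:met}
Let $G$ be finitely generated, with an abelian normal subgroup $V$ such that $G/V$ is free abelian. Let the sets $F_j$ be as in Lemma \ref{lm:LP}. Then there is a well-order on $G$ for which \eqref{eq:hyp} holds with $\cM=\CC$ for all even $p$, with a constant depending only on $p$ and $G$.
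\end{prop}
\begin{proof}
Conjugation makes $V$ a finitely generated module over $\ZZ[G/V]$. By Lemma \ref{lm:module}, there are $b\geq1$ and normal subgroups $V=V_0\supseteq V_1\supseteq\cdots$ of $G$ with trivial intersection and $[V_{i-1}:V_i]\leq b$.

\emph{Construction of the order.} For each $i$, order $V/V_i$ by means of the $b$-series $V_i\subseteq\dots\subseteq V_0$, as in Section \ref{ss:vil}. Order $V_i$ by means of a $1$-series starting at $\{e\}$, obtained by adjoining the elements of $V_i$ one at a time. Let $\preceq_i$ be the well-order on $V$ which first compares cosets of $V_i$, and inside each coset is a translate of the order of $V_i$.

On $G$, we first compare cosets of $V$, using Proposition \ref{prop:tri} with $R=\ZZ$, $N_r=V$ and the coordinates of $G/V$ as the $\xi_i$. Inside each coset we use a left translate of one of the orders $\preceq_i$, which we select while running the recursion \eqref{eq:kappa}. This is legitimate, because the coset containing $\kappa_j$ does not depend on the orders of the cosets not yet visited. Let $s_1V,s_2V,\dots$ be the visited cosets, in the order of the visits, and $J_l=\{j:\kappa_j\in s_lV\}$. When $s_lV$ is reached, at the step $j(l)=\min J_l$, we choose $i_l$ so large that
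\begin{equation}\label{eq:sparse}
V_{i_l}\cap F_{j(l)}^{2l}=\{e\},
\end{equation}
and we transport $\preceq_{i_l}$ to $s_lV$. Only finitely many cosets are visited, each finitely many times, since all the orders involved are well-orders. On the remaining cosets we use $\preceq_0$.

\emph{Reduction to $V$.} For $j\in J_l$, the set $A_j$ in \eqref{eq:EA} is a disjoint union
\begin{equation*}
A_j=A_j^1\sqcup A_j^2\sqcup A_j^3,\qquad A_j^2=s_lW_j,\qquad A_j^3=s_lv_jB_j.
\end{equation*}
Here $A_j^1$ consists of the cosets preceding $s_lV$, the set $W_j$ is empty or an initial segment of $V/V_{i_l}$, $v_j\in V$, and $B_j$ is an initial segment of $V_{i_l}$. The $A_j^1$ belong to a fixed admissible family, so they satisfy \eqref{eq:Rbd}. By \eqref{eq:Kh} and the symmetry of the $F_j$, we are left with proving that
\begin{equation}\label{eq:goal}
\|(T_{C_j}x_j)\|_{\col}\lesssim_{p,b}\|(x_j)\|_{\col},\qquad\supp x_j\subseteq F_{j+1},
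\end{equation}
for the four sequences $C_j=A_j^\nu$ and $C_j=(A_j^\nu)^{-1}$, $\nu=2,3$.

In each case $C_j=g_jD_j$ with $g_j\in G$, where $D_j=\alpha_l(W_j)$ if $\nu=2$ and $D_j=\alpha_l(B_j)$ if $\nu=3$. The automorphism $\alpha_l$ of $V$ is either the identity or $v\mapsto s_lv^{-1}s_l^{-1}$, so it preserves every $V_i$. The elements $f_j=T_V(\lambda_{g_j}^*x_j)$ are trigonometric polynomials on the dual group of $V$, and
\begin{equation*}
|T_{C_j}x_j|=|T_{D_j}f_j|,\qquad\|(f_j)\|_{\col}\leq\|(x_j)\|_{\col}.
\end{equation*}

If $\nu=2$, all the nonempty $D_j$ are Vilenkin sets for the single series $V_i\subseteq\dots\subseteq V_0$ with $i=\max_li_l$. Indeed, the quotients of this series have order at most $b$, so no condition on arcs is imposed. Thus \eqref{eq:goal} follows from Lemma \ref{lm:vil}\ref{it:vil2}.

\emph{The case $\nu=3$.} Write $p=2k$ and set
\begin{equation*}
u_l=\sum_{j\in J_l}|T_{C_j}x_j|^2,\qquad w_l=\sum_{j\in J_l}|f_j|^2.
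\end{equation*}
For fixed $l$, the $D_j$ with $j\in J_l$ are Vilenkin sets for one $1$-series, namely the image under $\alpha_l$ of the series chosen for $V_{i_l}$. Hence Plancherel's theorem and Lemma \ref{lm:vil}\ref{it:vil2} give
\begin{equation}\label{eq:uw}
\|u_l\|_1\leq\|w_l\|_1,\qquad\|u_l\|_k\lesssim_k\|w_l\|_k.
\end{equation}

Each $C_j$ with $j\in J_l$ lies in one coset of $V_{i_l}$, so all the powers of $u_l$ have Fourier support in $V_{i_l}$. On the other hand, $\supp u_{l'}\subseteq F_{j(l)}^2$ for $l'<l$. Therefore, if $l\geq k$ and $u$ is a product of at most $k$ factors $u_{l'}$ with $l'<l$, then \eqref{eq:sparse} implies that
\begin{equation*}
\tau(u_l^au)=\tau(u_l^a)\,\tau(u),\qquad a=1,2,\dots.
\end{equation*}
It follows that the $k$th moment of $\sum_{l\geq k}u_l$ is the same as if the $u_l$ were independent. We apply Rosenthal's inequality \cite{Ro} for independent nonnegative variables to this sum, and the triangle inequality to the first $k-1$ terms. In view of \eqref{eq:uw}, we obtain
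\begin{equation*}
\Bigl\|\sum_lu_l\Bigr\|_k\lesssim_k\sum_l\|w_l\|_1+\Bigl(\sum_l\|w_l\|_k^k\Bigr)^{1/k}\leq2\Bigl\|\sum_lw_l\Bigr\|_k,
\end{equation*}
which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to check the assumption of Lemma \ref{lm:local} for some subgroup of finite index. Such subgroups are finitely generated, so we may assume that $G$ itself is triangular or metabelian, and in particular amenable.

In case \ref{it:tri}, all the entries of the matrices in $G$ lie in $R=\mathcal O[1/m]$ for some $m$. The image of $G$ in the diagonal group is finitely generated and abelian; passing to a subgroup of finite index, we may assume that it is free abelian. Let $\xi_1,\dots,\xi_r$ be the $\ZZ$-valued coordinates of this image, followed by the matrix entries $g\mapsto g_{ab}$, $a<b$, in order of nondecreasing $b-a$. Let $N_i$ be the set where $\xi_1,\dots,\xi_i$ vanish. Then each $N_i$ is a normal subgroup, $\xi_i$ is a homomorphism on $N_{i-1}$, and \eqref{eq:xi} holds with $\chi_i(g)=1$ for the coordinates and $\chi_i(g)=g_{aa}/g_{bb}$ for the entries. Since $N_r=\{e\}$, Proposition \ref{prop:tri} and Corollary \ref{cor:crit} give the conclusion.

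In case \ref{it:met}, let $V=[G,G]$ and replace $G$ by the preimage of a free abelian subgroup of finite index in $G/V$. The conclusion then follows from Propositions \ref{prop:met} and \ref{prop:rearr}.
\end{proof}

\section{Lower bounds}\label{S:lower}

We start with an application of the multiplicity argument of Sarnak and Xue \cite{SX} and Gowers \cite{Go}.

\begin{lm}\label{lm:01}
Let $K$ be a finite subgroup of $G$ whose nontrivial irreducible representations have dimension at least $D$. Let $E\subseteq G$ be finite, let $a,b\in G$, and let $\theta$ be the proportion of the $k\in K$ such that $akb\in E$. Then
\begin{equation*}
\sqrt{\theta(1-\theta)}\leq D^{-|1/p-1/2|}\,\|T_E\|_p,\qquad1<p<\infty.
\end{equation*}
\end{lm}
\begin{proof}
By translation and duality we may assume that $a=b=e$ and $p\leq2$. The element $x=|K|^{-1}\sum_{k\in K}\lambda_k$ is a projection of trace $|K|^{-1}$. Let $v=\theta(1-\theta)$ and
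\begin{equation*}
y=(1-x)T_Ex=|K|^{-1}\sum_{k\in K}(\ind_E(k)-\theta)\lambda_k.
\end{equation*}
Then $\|y\|_2^2=v/|K|$ and $\|y\|_p^p\leq\|T_E\|_p^p/|K|$. As $y$ vanishes in the trivial representation, its nonzero singular values on $\ell^2(K)$ have multiplicity at least $D$, whence $\|y\|_\infty^2\leq v/D$. The inequality $\|y\|_2^2\leq\|y\|_\infty^{2-p}\|y\|_p^p$ now gives $v\leq(v/D)^{1-p/2}\|T_E\|_p^p$, which is the claim.
\end{proof}

Let $d$ be a positive multiple of $6$ and $\zeta=e^{2\pi i/3}$. Let $K_d$ be the group of the $d\times d$ monomial matrices whose underlying permutation is even and whose nonzero entries are sixth roots of unity with product $1$. This group contains the scalars $-1$ and $\zeta$, and acts isometrically on the lattice $L=\ZZ[\zeta]^d$. Let $G_d=L\rtimes K_d$, with product $(x,k)(x',k')=(x+kx',kk')$.

\begin{prop}\label{prop:Gd}
There is a finite set $S_d\subseteq G_d$ such that
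\begin{equation*}
\|T_E\|_p\geq\tfrac1{32}(d-1)^{|1/p-1/2|},\qquad1<p<\infty,
\end{equation*}
for every finite set $E$ with $S_d\subseteq E\subseteq G_d$.
\end{prop}
\begin{proof}
For $t>0$, let $x,y,k$ be independent random variables, with $k$ uniform in $K_d$ and with $x,y$ distributed on $L$ proportionally to $e^{-|\cdot|^2/t}$. A bar denotes reduction modulo $2L$. There is $t_0$ such that, for $t\geq t_0$, the law of $(\bar x,\bar y)$ lies between $1/2$ and $2$ times the uniform law. Choose a finite set $S_d$ such that $\PP((x+y,k)\in S_d)\geq1/2$ for $t=t_0$. If $E\supseteq S_d$ is finite, then $\PP((x+y,k)\in E)$ is continuous in $t$ and tends to $0$ as $t\to\infty$. We fix $t\geq t_0$ for which it equals $1/2$.

Let $f=\ind_E$ and $\delta=(d-1)^{-|1/p-1/2|}\|T_E\|_p$, and write $\|\cdot\|$ for the $L^2$ norm of a random variable. We have $(x,1)(0,k)(y,1)=(x+ky,k)$. So, by Lemmas \ref{lm:01} and \ref{lm:Kd}, the variance of $f(x+ky,k)$ given $x$ and $y$ is at most $\delta^2$. Consequently, for each $l\in K_d$, we have $\|f(x+ky,k)-f(x+lky,lk)\|\leq2\delta$. Since $(x,ky,k)$ has the same law as $(x,y,k)$, this means that
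\begin{equation}\label{eq:inv}
\|f(x+y,k)-f(x+ly,lk)\|\leq2\delta,\qquad l\in K_d.
\end{equation}
Notice that $(x,ly,lk)$ also has the same law as $(x,y,k)$.

First take $l=-1$. By the parallelogram identity, $x+y$ and $x-y$ are conditionally independent given their common class $\bar x+\bar y$. Thus the conditional expectation of $f(x+y,k)$ given $(x-y,k)$ has the form $f_1(\bar x+\bar y,k)$, and \eqref{eq:inv} implies that
\begin{equation}\label{eq:f1}
\|f(x+y,k)-f_1(\bar x+\bar y,k)\|\leq2\delta.
\end{equation}

Next take $l=\zeta$. From \eqref{eq:inv} and \eqref{eq:f1} we get
\begin{equation*}
\|f_1(\bar x+\bar y,k)-f_1(\bar x+\zeta\bar y,\zeta k)\|\leq6\delta.
\end{equation*}
As $1-\zeta$ is invertible modulo $2$, the classes $\bar x+\bar y$ and $\bar x+\zeta\bar y$ are independent and uniform when $(\bar x,\bar y)$ is uniform. Let $f_2(k)$ be the average of $f_1(\cdot,k)$ over $L/2L$. Passing to the uniform law and back costs a factor $\sqrt2$ each way, so $\|f_1(\bar x+\bar y,k)-f_2(k)\|\leq12\delta$. Hence
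\begin{equation*}
\|f(x+y,k)-f_2(k)\|\leq14\delta.
\end{equation*}

Finally, by \eqref{eq:inv} again, $\|f(x+y,k)-f_2(lk)\|\leq16\delta$ for all $l\in K_d$. Averaging over $l$, we find that $f(x+y,k)$ is within distance $16\delta$ of a constant. Its standard deviation is $1/2$, so $\delta\geq1/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
The group $K_d$ permutes faithfully the $6d$ unit vectors $u$ of $L$, and the map $x\mapsto(2\operatorname{Re}\langle x,u\rangle)_u$ is an equivariant injection of $L$ into $\ZZ^{6d}$. So $G_d$ embeds in $\ZZ^{6d}\rtimes\Sym(6d)$, hence in $G$. For large $j$ we have $S_d\subseteq E_j$, and then
\begin{equation*}
\|T_{E_j}\|_p\geq\|T_{E_j\cap G_d}\|_p\geq\tfrac1{32}(d-1)^{|1/p-1/2|}
\end{equation*}
by Proposition \ref{prop:Gd}. As $d$ is arbitrarily large, the first assertion follows.

Let $H$ be Houghton's group of the permutations of $X=\{1,2,3\}\times\NN$ that are eventually translations on each of the three rays. It contains all the finitely supported permutations. The permutational wreath product $\ZZ^{(X)}\rtimes H$ therefore satisfies the assumption. It is elementary amenable, and it is finitely presented by \cite[Theorem 1.1]{Co}; see \cite[Section 6.1]{KM}.

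The increasing union of the groups $\ZZ^n\rtimes\Sym(n)$ is countable, and its finitely generated subgroups have polynomial growth. By a theorem of Bartholdi and Erschler \cite[Theorem A]{BE}, any countable group whose finitely generated subgroups have subexponential growth embeds in a finitely generated group of subexponential growth. The group so obtained satisfies the assumption, and its growth is not polynomial, by Corollary \ref{cor:poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lf}]
Clearly \ref{it:lf1} implies \ref{it:lf2}.

Assume that \ref{it:lf3} fails. By Lemma \ref{lm:section}, for every $D$ there is a nontrivial finite subgroup $K$ as in Lemma \ref{lm:01}. In any enumeration of $G$, some initial segment $E$ contains exactly $\lfloor|K|/2\rfloor$ elements of $K$. Then $\theta(1-\theta)\geq2/9$, so $\|T_E\|_p\geq\frac13D^{|1/p-1/2|}$. Thus \ref{it:lf2} fails.

Assume that \ref{it:lf3} holds, with bound $b$. Each finite subset of $G$ lies in a finite subgroup $E$, and any composition series of $E$ is a $b$-series. The initial segments of the order induced on $E$ are Vilenkin sets. So \ref{it:lf1} follows from Lemmas \ref{lm:vil}\ref{it:vil1} and \ref{lm:local}.
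\end{proof}

\section{Appendix: modules and representations}\label{S:app}

We prove here the three algebraic facts used above. All of them follow from standard results.

\begin{lm}\label{lm:module}
Let $V$ be a finitely generated module over a finitely generated commutative ring $\Lambda$. There are $b\geq1$ and submodules $V=V_0\supseteq V_1\supseteq\cdots$ such that $[V_{i-1}:V_i]\leq b$ for all $i$ and $\bigcap_iV_i=0$.
\end{lm}
\begin{proof}
We may assume that $V\neq0$. As $\Lambda$ is Noetherian, the zero divisors on $V$ form a finite union of prime ideals. Choose maximal ideals $\mathfrak m_1,\dots,\mathfrak m_s$ containing these primes, and let $\mathfrak a=\mathfrak m_1\cdots\mathfrak m_s$. By Krull's intersection theorem \cite[Theorem 8.9]{Ma}, the module $\bigcap_n\mathfrak a^nV$ is annihilated by an element of $1+\mathfrak a$. This element lies in no $\mathfrak m_k$, so it is not a zero divisor on $V$, and the intersection is zero.

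Now multiply $V$ successively by $\mathfrak m_1,\dots,\mathfrak m_s,\mathfrak m_1,\dots$. The quotients of the resulting chain are finite-dimensional vector spaces over the fields $\Lambda/\mathfrak m_k$, which are finite by the Nullstellensatz. We refine the chain so that the quotients have dimension at most one, and take $b=\max_k|\Lambda/\mathfrak m_k|$.
\end{proof}

\begin{lm}\label{lm:Kd}
The nontrivial irreducible representations of $K_d$ have dimension at least $d-1$.
\end{lm}
\begin{proof}
We have $K_d=B\rtimes\Alt(d)$, where $B$ is the diagonal subgroup. For representations that are trivial on $B$, the bound is the classical one for $\Alt(d)$, $d\geq6$. Any other representation contains a nontrivial character of $B$, together with its whole orbit.

The characters of $B$ are the vectors in $(\ZZ/6\ZZ)^d$ modulo constant vectors. If a $3$-cycle fixes the class of a vector, then it fixes the vector, because it has a fixed point. Hence only the trivial character is fixed by $\Alt(d)$. Since $\Alt(d)$ has no proper subgroup of index less than $d$, every other orbit has at least $d$ elements.
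\end{proof}

\begin{lm}\label{lm:section}
For every $D$ there is $J$ with the following property. If a finite group has a nonabelian simple quotient $\Sigma$ with $|\Sigma|>J$, then it has a nontrivial subgroup $K$ whose nontrivial irreducible representations have dimension at least $D$.
\end{lm}
\begin{proof}
By Jordan's theorem, there is $J$ such that every finite complex linear group of degree less than $D$ has an abelian normal subgroup of index at most $J$. Let $K$ be a minimal subgroup mapping onto $\Sigma$. By minimality and simplicity, each proper normal subgroup of $K$ has trivial image in $\Sigma$. So, if $\pi$ is a nontrivial representation of $K$, then $\Sigma$ is a quotient of $\pi(K)$. An abelian normal subgroup of $\pi(K)$ has trivial image in $\Sigma$, hence index at least $|\Sigma|>J$. Therefore $\dim\pi\geq D$.
\end{proof}

\end{document}
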